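\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Spectral invariants under deformations]
{Spectral invariants and boundary depth under\\ deformations of the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the spectral invariants and the boundary depth of a Hamiltonian on a closed symplectic manifold respond to a $C^0$-small change of the symplectic form, which may change its cohomology class. In the weakly monotone setting they approach the invariants of the original form, computed with coefficients twisted by the direction of the deformation. Hence they are continuous at generic forms, and at all forms for one particular choice of coefficients. As an application we study the monotone $S^2\times S^2$, where we show that the untwisted invariants do jump. This settles two questions of J.~Zhang.
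\end{abstract}
\maketitle

\section{Introduction}

Most quantitative applications of Hamiltonian Floer theory pass through a few numbers extracted from the action filtration. The spectral invariants $c(a,H;\omega)$ of Viterbo \cite{Viterbo}, Schwarz \cite{Schwarz} and Oh \cite{Oh} record the level at which a homology class $a$ appears in the Floer complex of $H$. The boundary depth of Usher \cite{Usher-depth} records how far one may have to go up to find a primitive of a boundary. It is the largest of the lengths $b_1(H;\omega)\geq b_2(H;\omega)\geq\cdots$ of the finite bars in the barcode of $H$ \cite{Usher-Zhang}. These numbers underlie energy-capacity inequalities \cite{Usher-sharp}, quasi-morphisms \cite{EP-Calabi} and rigidity results for subsets \cite{EP-Rigid}.

A Floer complex depends on an almost complex structure, a Hamiltonian and a symplectic form. The above numbers ignore the first and are Lipschitz in the second. The dependence on the third was investigated by Zhang \cite{Zhang}. For non-degenerate $H$ he proved continuity in $\omega$ when the closed manifold $M$ is aspherical or has second Betti number one, and for general $M$ he obtained an upper semicontinuity theorem for spectral invariants. He left two problems open \cite[Section 1.2]{Zhang}:
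\begin{enumerate}[(Q1)]
\item Are spectral invariants lower semicontinuous in $\omega$?
\item Is the boundary depth continuous in $\omega$?
\end{enumerate}
The difficulty is that $\omega$ determines the Novikov weights, so the algebra changes together with the geometry.

Our answer involves twisted coefficients, which are defined in Section \ref{s:def}. Informally, given a linear subspace $W\subset H^2(M;\R)$, one counts Floer trajectories with additional formal variables that remember the values of the classes in $W$. Write $I$ for any one of the invariants $c(a,\cdot\,;\cdot)$ or $b_j$, and $I(H;\omega)_W$ for its twisted version. The usual invariant $I(H;\omega)$ is the case $W=0$. Our main theorem says that a small deformation has the same effect as a twist.

\begin{theorem}\label{t:main}
Let $H$ be a non-degenerate Hamiltonian on a closed symplectic manifold $(M,\omega)$. There are $\epsilon,C>0$ such that for every $W$ and every symplectic form $\omega'$ with $\|\omega'-\omega\|_{C^0}<\epsilon$,
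\begin{equation}\label{e:main}
\big|\,I(H;\omega')_W-I(H;\omega)_{W+\R[\omega'-\omega]}\,\big|\leq C\,\|\omega'-\omega\|_{C^0}.
\end{equation}
If $H$ is an arbitrary continuous Hamiltonian, the left-hand side tends to zero, uniformly in $W$, as $\omega'\to\omega$ in $C^0$.
\end{theorem}

\begin{remark}\label{r:wm}
Throughout, we assume that all symplectic forms sufficiently $C^0$-close to $\omega$ are weakly monotone, so that Floer theory can be set up as in \cite{Hofer-Salamon,PSS,McDuff-Salamon}. With $2n=\dim M$, this is automatic if $2n\leq6$, if $c_1$ vanishes on $\pi_2(M)$, or if the minimal Chern number is at least $n-2$. The assumption enters only through these foundations. We do not treat the general case, which would need virtual techniques.
\end{remark}

Let $\Gamma\subset H_2(M;\R)$ be the lattice of spherical classes. We call $\omega$ \textit{non-resonant} if no non-zero $A\in\Gamma$ satisfies $\omega(A)=c_1(A)=0$. The resonant classes lie in countably many hyperplanes of $H^2(M;\R)$, and on the manifolds for which Zhang proved continuity every symplectic form is non-resonant.

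\begin{corollary}\label{c:main}
Let $H$ be a continuous Hamiltonian. Give the space of symplectic forms the $C^0$-topology.
\begin{enumerate}
\item For every closed $2$-form $\beta$,
\[
\lim_{s\to0,\ s\neq0}I(H;\omega+s\beta)=I(H;\omega)_{\R[\beta]}.
\]
The function $I(H;\cdot)$ is continuous at $\omega$ if and only if all these twisted invariants equal $I(H;\omega)$.
\item For $W=H^2(M;\R)$, the function $I(H;\cdot)_W$ is continuous at $\omega$.
\item If $\omega$ is non-resonant, then $I(H;\omega)_W=I(H;\omega)$ for all $W$. In particular $I(H;\cdot)$ is continuous at $\omega$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{t:main} has two ingredients. The first is the energy estimate of Benedetti and Ritter \cite{BR}, which they used to show that deforming the symplectic form of a convex manifold amounts to twisting its symplectic cohomology. If a $2$-form $\beta$ vanishes near the periodic orbits, a Floer trajectory $u$ can meet its support only for a time proportional to the energy, so $\int|u^*\beta|$ is bounded by a multiple of the energy. We use this to obtain one matrix of power series whose specialisations are isometric to the Floer complexes of a family of forms covering all nearby cohomology classes. The second ingredient is a formula for the invariants in terms of the minors of that matrix. Only finitely many terms of the minors matter, and a deformation changes the way they cancel exactly as a twist does.

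\begin{remark}
We list the ideas taken from earlier work. The estimate and the continuation map with varying symplectic form are those of \cite[Sections 4.6 and 5.1]{BR}. The estimate has a precursor in L\^e--Ono \cite{Le-Ono}, and Zhang \cite{Zhang} found it independently. The use of Moser's argument to make the deformation vanish near the orbits is also in \cite{Zhang}. So is a Novikov ring that converges for a whole polytope of classes, a device which goes back to Ono \cite{Ono}. The diagonal form of the differential is the singular value decomposition of Usher--Zhang \cite{Usher-Zhang}. As far as we know, the two-sided comparison \eqref{e:main} is new outside of the cases treated in \cite{Zhang}, as are the counterexamples below.
\end{remark}

\subsection{Introduction: Applications}
Corollary \ref{c:main} confines any discontinuity to the resonant forms. We show that it does occur there, so (Q1) and (Q2) both have a negative answer. Let $\sigma$ be the area form of the unit sphere and set
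\[
M=S^2\times S^2,\qquad \omega_\alpha=(1+\alpha)\sigma\oplus(1-\alpha)\sigma,\qquad L=\{(p,-p):p\in S^2\}.
\]
The form $\omega_0$ is resonant because of the class $[L]$ of the antidiagonal. We use $\Z/2$ as base field.

\begin{theorem}\label{t:jump}
For all $m,\eta>0$ there is a smooth function $H:M\to[0,m]$ such that, for all sufficiently small $\alpha>0$:
\begin{enumerate}
\item $c([M],H;\omega_0)=m$, whereas $c([M],H;\omega_\alpha)\leq\eta$;
\item $c([L],-H;\omega_0)=-m$, whereas $c([L],-H;\omega_\alpha)\geq-\eta$;
\item $b_1(H;\omega_0)\geq m/4$ provided $m$ is less than a fixed constant $m_0>0$, whereas $b_1(H;\omega_\alpha)\leq\eta$.
\end{enumerate}
\end{theorem}

Thus spectral invariants are in general neither lower nor upper semicontinuous in $\omega$, and the boundary depth is not lower semicontinuous. The jumps persist under $C^0$-small changes of $H$, so they also occur for non-degenerate Hamiltonians.

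\begin{remark}
The choice of coefficients matters for part (2). The upper semicontinuity theorem of \cite[Section 1.2]{Zhang} is formulated over a Novikov ring in which distinct classes of $\Gamma$ stay distinct, and (2) does not contradict it. But (2) shows that it does not pass to the Novikov field, where classes of equal area are identified. The corollary drawn there for the standard invariants should therefore be read over the Novikov ring of $\Gamma$.

Part (1) disproves lower semicontinuity over that ring as well. Indeed, identifying classes can only lower a spectral invariant, and for irrational $\alpha$ nothing is identified.
\end{remark}

\begin{remark}
The geometry behind Theorem \ref{t:jump} is well known. The sphere $L$ is Lagrangian for $\omega_0$ and symplectic for $\omega_\alpha$, and it is then fixed by a Hamiltonian circle action. This was exploited by Seidel \cite{Seidel}, Eliashberg--Polterovich \cite{Eliashberg-Polterovich} and Fukaya--Oh--Ohta--Ono \cite{FOOO}. Our displacement argument is an instance of McDuff's probes \cite{McDuff}. By Corollary \ref{c:main}, the bounds for $\omega_\alpha$ also hold for the twisted invariants of $\omega_0$. This is a quantitative counterpart of Ritter's theorem \cite{Ritter} that the twisted symplectic cohomology of $T^*S^2$ vanishes.
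\end{remark}

\subsection{Structure of the paper}
Section \ref{s:def} defines the twisted invariants and expresses them through minors. Section \ref{s:deform} contains the energy estimate and the comparison of Floer complexes. Theorem \ref{t:main} and Corollary \ref{c:main} are proved in Section \ref{s:cont}, and Theorem \ref{t:jump} in Section \ref{s:example}.

\section{Floer invariants and their twists: precise definitions}\label{s:def}

\subsection{Novikov field, Floer complex, energy}
Fix a field $\K$ and a Riemannian metric on the closed connected manifold $M$. Given $W\subset H^2(M;\R)$, let $W^\perp\subset\Gamma$ be the subgroup on which all classes of $W$ vanish. The quotient $\Gamma/W^\perp$ is free abelian. Let $\K_W$ be the fraction field of its group ring over $\K$, and let $z^A\in\K_W$ be the monomial associated with $A\in\Gamma$. We work over
\[
\Lambda_W=\Big\{\sum_i\lambda_i\,T^{n_i}\ :\ \lambda_i\in\K_W,\ n_i\in\R,\ n_i\to\infty\Big\}.
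\]
The valuation $\nu$ on $\Lambda_W$ is the lowest exponent of $T$ with non-zero coefficient.

For $H:S^1\times M\to\R$ define $X_H$ by $\omega(\cdot,X_H)=dH_t$, and put $\cH(x)=\int_0^1H(t,x(t))\,dt$. By an \textit{orbit} we mean a contractible $1$-periodic orbit of $X_H$. Assume that all orbits are non-degenerate. Choose a capping disc $w_x$ for each orbit $x$, and let
\[
\cA(x)=\cH(x)-\int w_x^*\omega .
\]
We normalise the Conley--Zehnder index $|x|$ of $(x,w_x)$ so that it is the Morse index when $H$ is a $C^2$-small Morse function.

For a generic compatible $J$, consider the solutions $u:\R\times S^1\to M$ of
\[
\partial_su+J(\partial_tu-X_H)=0
\]
which go from $x$ at $-\infty$ to $y$ at $+\infty$. Each has a class $A=[w_x\#u\#\bar w_y]\in\Gamma$ and energy $E(u)=\int|\partial_su|^2=\cA(x)-\cA(y)+\omega(A)$. Let $n_{yx}(A)\in\K$ be the count of rigid solutions, modulo translation, in the class $A$. The Floer complex $CF(H;\omega)_W$ is the $\Lambda_W$-vector space spanned by the orbits, with differential and level function
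\[
\partial x=\sum_{y,A}n_{yx}(A)\,z^AT^{\omega(A)}\,y,\qquad
\ell\Big(\sum_x\lambda_x x\Big)=\max_x\big(\cA(x)-\nu(\lambda_x)\big).
\]

\subsection{Spectral invariants and bar lengths}\label{ss:inv}
Let $0\neq a\in H_k(M;\K)$. The map of Piunikhin--Salamon--Schwarz \cite{PSS} sends $a$ to the class of a cycle
\[
Z_a=\sum_{y,A}n_y(A)\,z^AT^{\omega(A)}\,y.
\]
Here $n_y(A)$ counts the rigid \textit{caps} asymptotic to $y$ with $[u\#\bar w_y]=A$. These are solutions of Floer's equation with the Hamiltonian term switched off for $s\leq0$, whose limit point at $-\infty$ is constrained by a Morse cycle representing $a$. The \textit{spectral invariant} $c(a,H;\omega)_W$ is the infimum of $\ell$ over all cycles homologous to $Z_a$.

The vectors $T^{\cA(x)}x$ form a basis of level zero. In this basis $\partial$ has entries in the valuation ring $\Lambda_W^0=\{\nu\geq0\}$. Row and column operations over $\Lambda_W^0$ bring it to the form
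\begin{equation}\label{e:smith}
\mathrm{diag}(T^{e_1},\dots,T^{e_r},0,\dots,0),\qquad 0\leq e_1\leq\dots\leq e_r.
\end{equation}
The \textit{bar lengths} are $b_j(H;\omega)_W=e_{r+1-j}$ for $j\leq r$, and zero for $j>r$. The \textit{boundary depth} $b_1$ is the least non-negative number such that every boundary $y$ has a primitive of level at most $\ell(y)+b_1$.

We use the following standard properties \cite{PSS,Oh,Usher-depth,Usher-Zhang}. Their proofs match moduli spaces class by class, so they hold for every $W$.
\begin{enumerate}[(P1)]
\item The invariants do not depend on $J$ or on the cappings. If $\psi$ is a diffeomorphism isotopic to the identity, then $I(H\circ\psi;\psi^*\omega)_W=I(H;\omega)_W$.
\item For fixed $\omega$ and $W$ we have
\[
\min(H-K)\leq c(a,H)-c(a,K)\leq\max(H-K)
\]
and $|b_j(H)-b_j(K)|\leq2\|H-K\|_{C^0}$. Hence $I$ extends to all continuous Hamiltonians. It vanishes for $H=0$.
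\item The PSS map is an isomorphism from $H_*(M;\K)\otimes\Lambda_W$ to Floer homology. In particular $2r$ is the number of orbits minus $\dim H_*(M;\K)$.
\end{enumerate}

\subsection{A formula in terms of minors}
Append $Z_a$ to the matrix of $\partial$ as an extra column, labelled $*$, and put $\cA(*)=0$. The \textit{weight} of the minor $f$ with set of rows $P$ and set of columns $Q$ is
\begin{equation}\label{e:weight}
\nu(f)+\sum_{x\in Q}\cA(x)-\sum_{y\in P}\cA(y).
\end{equation}
For $1\leq j\leq r$ let $\Delta_j$ be the least weight of a minor of size $j$ with $*\notin Q$, and put $\Delta_0=0$. Let $\Delta_*$ be the least weight of a minor of size $r+1$ with $*\in Q$.

\begin{lemma}\label{l:minors}
We have $e_j=\Delta_j-\Delta_{j-1}$ and $c(a,H;\omega)_W=\Delta_r-\Delta_*$. Moreover, all $\Delta_j$ and $\Delta_*$ are at most $2(r+1)\|H\|_{C^0}$.
\end{lemma}
\begin{proof}
The weight \eqref{e:weight} is the valuation of the corresponding minor in the basis $T^{\cA(x)}x$. By the Cauchy--Binet formula, the minima $\Delta_j,\Delta_*$ are unchanged by invertible operations over $\Lambda_W^0$ on the rows, and on the columns other than $*$. Such operations also preserve levels. So we may assume that $\partial$ has the form \eqref{e:smith}. Then $\Delta_j=e_1+\dots+e_j$.

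Let $\zeta_i$ be the new coordinates of $Z_a$. Adding boundaries changes $\zeta_1,\dots,\zeta_r$ arbitrarily and fixes the others, so $c=-\min_{i>r}\nu(\zeta_i)$. The non-zero minors of size $r+1$ are among the $\pm T^{\Delta_r}\zeta_i$ with $i>r$. Hence $\Delta_*=\Delta_r-c$. The last claim follows since $e_j$ and $|c|$ are at most $2\|H\|_{C^0}$ by (P2).
\end{proof}

\section{Deformations of the Floer complex}\label{s:deform}

In this section $H$ is a fixed Hamiltonian which is non-degenerate for $\omega$. Constants may depend on $H$ and on the choices made for $\omega$, but never on $W$ or on the deformation.

\subsection{Deformations vanish near the orbits up to isotopy}
Choose complex line bundles on $M$ whose Chern classes form a basis of $H^2(M;\R)$. A generic section of each is transverse to zero and does not vanish along the finitely many orbits. Taking Thom forms of the zero sets, we obtain closed $2$-forms $\beta_1,\dots,\beta_k$ which represent a basis of $H^2(M;\R)$ and are supported in a compact set $N$ disjoint from all orbits. For $v\in\R^k$ and $A\in\Gamma$ put
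\[
\beta_v=\sum_iv_i\beta_i,\qquad\omega_v=\omega+\beta_v,\qquad|v|=\max_i|v_i|,\qquad|A|=\sum_i|\beta_i(A)|.
\]

\begin{lemma}\label{l:moser}
Let $\omega'$ be a symplectic form sufficiently $C^0$-close to $\omega$, and define $v$ by $[\omega']=[\omega_v]$. Then, for some constant $C$ and all $W$,
\[
|v|+\big|I(H;\omega')_W-I(H;\omega_v)_W\big|\leq C\|\omega'-\omega\|_{C^0}.
\]
\end{lemma}
\begin{proof}
Write $d=\|\omega'-\omega\|_{C^0}$. Integration over a basis of $2$-cycles gives $|v|=O(d)$, so the exact form $\omega'-\omega_v$ has $C^0$-norm $O(d)$. Let $\lambda$ be its coexact primitive. Elliptic estimates bound $\lambda$ in $W^{1,p}$ for any $p<\infty$, hence $\|\lambda\|_{C^0}=O(d)$. Moser's argument for the segment from $\omega_v$ to $\omega'$ therefore involves a vector field of $C^0$-norm $O(d)$. Its time-one map $\psi$ satisfies $\psi^*\omega'=\omega_v$ and $\|H\circ\psi-H\|_{C^0}=O(d)$. Now apply (P1) and (P2).
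\end{proof}

Let $X_v$ be the Hamiltonian vector field of $H$ for $\omega_v$. It equals $X_0$ outside of $N$.

\begin{lemma}\label{l:gap}
There are $\delta,\epsilon>0$ such that $\|\partial_tx-X_v(x)\|_{L^2}\geq\delta$ for all $|v|\leq\epsilon$ and all contractible loops $x$ that meet $N$. In particular, $X_v$ has the same orbits as $X_0$, and they are non-degenerate.
\end{lemma}
\begin{proof}
Otherwise there are $v_j\to0$ and contractible loops $x_j$ meeting $N$ with $\|\partial_tx_j-X_{v_j}(x_j)\|_{L^2}\to0$. The $x_j$ are bounded in $W^{1,2}$, so a subsequence converges uniformly. The limit is an orbit of $X_0$ that meets $N$, which is impossible.
\end{proof}

We keep the cappings $w_x$ and write $\cA_v(x)=\cA(x)-\int w_x^*\beta_v$ for the action with respect to $\omega_v$.

\subsection{The energy estimate}
We consider finite energy solutions, with contractible asymptotics, of
\begin{equation}\label{e:floer}
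\partial_su+J_s\big(\partial_tu-\chi(s)X_{v(s)}\big)=0.
\end{equation}
Here $v(s)$ is any path with $|v(s)|\leq\epsilon$, and $J_s$ is compatible with $\omega_{v(s)}$ and $C^0$-close to the almost complex structure chosen for $\omega$. Both are independent of $s$ for large $|s|$. For \textit{cylinders} we take $\chi\equiv1$. For \textit{caps}, $\chi$ is a fixed monotone function with $\chi=0$ for $s\leq0$ and $\chi=1$ for $s\geq1$. The energy is $E(u)=\int\omega_{v(s)}(\partial_su,J_s\partial_su)$. The metrics that occur are uniformly equivalent to the fixed one.

The following is the estimate of \cite{BR} in our setting.

\begin{proposition}[Energy estimate]\label{p:energy}
There is a constant $C_1$ such that
\[
\sum_i\int|u^*\beta_i|\leq
\begin{cases}
C_1E(u)&\text{for cylinders},\\
C_1(E(u)+1)&\text{for caps}.
\end{cases}
\]
\end{proposition}
\begin{proof}
Let $u$ be a cylinder and let $\mathcal S$ be the set of $s$ for which the loop $u(s,\cdot)$ meets $N$. By \eqref{e:floer} and Lemma \ref{l:gap}, each $s\in\mathcal S$ contributes at least a fixed multiple of $\delta^2$ to the integrand of the energy. So the measure of $\mathcal S$ satisfies $|\mathcal S|\leq CE(u)$. Equation \eqref{e:floer} also gives
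\[
|\beta_i(\partial_su,\partial_tu)|\leq C\big(|\partial_su|^2+\chi(s)|\partial_su|\big),
\]
and the left-hand side vanishes unless $s\in\mathcal S$. By Cauchy--Schwarz its integral is at most a multiple of $E(u)+\sqrt{|\mathcal S|E(u)}$, hence of $E(u)$.

For a cap, the term $\chi(s)|\partial_su|$ is absent for $s\leq0$. Its integral over $0\leq s\leq1$ is at most a multiple of $E(u)+1$. For $s\geq1$ the previous argument applies.
\end{proof}

From now on we shrink $\epsilon$ so that $4\epsilon C_1\leq1$.

\begin{corollary}\label{c:energy}
There is a constant $C_2$ such that the following holds for all $|v|\leq\epsilon$, whatever the path $v(s)$ in \eqref{e:floer}. A cylinder $u$ of class $A$ from $x$ to $y$ satisfies
\begin{equation}\label{e:cyl}
\cA_v(x)-\cA_v(y)+\omega_v(A)\geq\tfrac12E(u).
\end{equation}
A cap $u$ of class $A$ asymptotic to $y$ satisfies
\begin{equation}\label{e:cap}
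\omega_v(A)-\cA_v(y)\geq\tfrac12E(u)-C_2.
\end{equation}
In both cases $|A|\leq C_1E(u)+C_2$.
\end{corollary}
\begin{proof}
For a cylinder, \eqref{e:floer} gives
\[
E(u)=\int\omega_{v(s)}(\partial_su,\partial_tu)\,ds\,dt+\cH(x)-\cH(y).
\]
The left-hand side of \eqref{e:cyl} is the same expression with $\omega_v$ in place of $\omega_{v(s)}$. The two differ by at most $2\epsilon\sum_i\int|u^*\beta_i|\leq\frac12E(u)$. For a cap, $\cH(x)$ is replaced by the bounded term $\int\chi'(s)H(t,u)\,ds\,dt$, and the same comparison gives \eqref{e:cap}. Finally, $\beta_i(A)$ differs from $\int u^*\beta_i$ by integrals over the fixed cappings.
\end{proof}

\subsection{One complex for all nearby forms}
Let $\cR$ be the set of formal series $f=\sum_{A\in\Gamma}f_A\,q^A$, with $f_A\in\K$, such that for each $R\in\R$ only finitely many $A$ with $f_A\neq0$ satisfy
\[
\omega(A)-\epsilon|A|\leq R.
\]
The function $\omega(A)-\epsilon|A|$ is the minimum of $\omega_v(A)$ over $|v|\leq\epsilon$, so it is superadditive. Therefore $\cR$ is a commutative ring, and for $|v|\leq\epsilon$ there are ring homomorphisms
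\[
\ev_{v,W}:\cR\to\Lambda_W,\qquad q^A\mapsto z^AT^{\omega_v(A)}.
\]
Using the counts for the \textit{undeformed} form $\omega$, define a matrix and a vector by
\[
D_{yx}=\sum_An_{yx}(A)\,q^A,\qquad Z_y=\sum_An_y(A)\,q^A.
\]
Their entries lie in $\cR$. Indeed, by Corollary \ref{c:energy} an upper bound on $\min_v\omega_v(A)$ bounds the energy of any solution in the class $A$. It therefore bounds $|A|$, and $\Gamma$ is a lattice. The identities $D^2=0$ and $DZ=0$ hold class by class.

Let $C_{v,W}$ be the $\Lambda_W$-vector space spanned by the orbits, with differential $\ev_{v,W}(D)$ and with the level function defined by $\cA_v$.

\begin{proposition}\label{p:model}
For $|v|\leq\epsilon$ there is a level-preserving isomorphism of complexes
\[
\Psi:CF(H;\omega_v)_W\longrightarrow C_{v,W}
\]
which sends the PSS class of $a$ to the class of $\ev_{v,W}(Z)$.
\end{proposition}
\begin{proof}
In \eqref{e:floer} take $v(s)=v$ for $s\ll0$ and $v(s)=0$ for $s\gg0$. Let $J_s$ be a generic interpolation between regular almost complex structures for the two forms. Define $\Psi(x)$ by counting the rigid cylinders from $x$ to $y$ in the class $A$ with weight $z^AT^{\omega_v(A)}y$.

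By \eqref{e:cyl}, a bound on $\omega_v(A)$ gives a bound on the energy. This is what is needed for Gromov--Floer compactness. Sphere bubbles are excluded by weak monotonicity, as in \cite{Hofer-Salamon} and \cite[Section 5.1]{BR}. So the series defining $\Psi$ converge in $\Lambda_W$. Classes add under breaking, so the one-dimensional moduli spaces show that $\Psi$ is a chain map.

Again by \eqref{e:cyl}, a cylinder of positive energy from $x$ contributes a term of level strictly less than $\cA_v(x)$. The cylinders of zero energy are the trivial ones, $u(s,t)=x(t)$. They solve \eqref{e:floer} because the orbits avoid $N$. They are regular, since near a non-degenerate orbit neither the form nor the Hamiltonian depends on $s$. Hence $\Psi=\mathrm{id}+\Psi'$, where $\Psi'$ lowers the level of each of the finitely many generators, and so lowers all levels by a definite amount. It follows that $\Psi$ preserves levels and is inverted by a geometric series.

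For the last claim, glue the PSS caps for $\omega_v$ to the cylinders defining $\Psi$. The results are caps for an equation of the form \eqref{e:floer}. Deform its path $v(s)$ to the constant path $0$, and $J_s$ to the data used for $\omega$. Estimate \eqref{e:cap} is uniform in the gluing parameter and along this deformation. So the rigid elements of the parametrised moduli spaces, counted with the weights $z^AT^{\omega_v(A)}$, define a chain $Y\in C_{v,W}$. The usual description of the ends of the one-dimensional moduli spaces gives $\Psi(Z_a)-\ev_{v,W}(Z)=\pm\ev_{v,W}(D)Y$, where $Z_a$ is the PSS cycle for $\omega_v$.
\end{proof}

\section{Continuity of the invariants}\label{s:cont}

\subsection{Small perturbations: proof of Theorem \ref{t:main}}
Suppose first that $H$ is non-degenerate. By Lemma \ref{l:moser} it suffices to show, for small $v$, that
\begin{equation}\label{e:goal}
\big|I(H;\omega_v)_W-I(H;\omega)_{W'}\big|\leq C|v|,\qquad\text{where } W'=W+\R[\beta_v].
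\end{equation}
By Proposition \ref{p:model} the two invariants can be computed from $C_{v,W}$ and $C_{0,W'}$. By (P3) the two differentials have the same rank $r$. In view of Lemma \ref{l:minors}, we must compare the numbers $\Delta_j,\Delta_*$ of the two complexes. Let $\mathcal F\subset\cR$ be the finite set of all minors of the augmented matrix $(D\,|\,Z)$. The minors for the two complexes are the images of the elements of $\mathcal F$ under $\ev_{v,W}$ and $\ev_{0,W'}$.

The actions $\cA_v(x)$ are uniformly bounded. So we can choose $R$, independently of $v$ and $W$, such that \eqref{e:weight} exceeds $2(r+1)\|H\|_{C^0}$ whenever $\nu(f)$ is replaced by a number $\geq R$. By the last claim of Lemma \ref{l:minors}, the numbers $\Delta_j,\Delta_*$ are then unchanged if we replace $\nu$ by $\nu_R=\min(\nu,R)$ in \eqref{e:weight}.

Let $S$ be the finite set of classes $A$ which occur in some $f\in\mathcal F$ and satisfy $\omega(A)-\epsilon|A|\leq R$. Terms of $f$ outside of $S$ have exponent greater than $R$ under both evaluations. They do not affect $\nu_R$, and we discard them. Put $C_3=\max_{A\in S}|A|$, and take $v$ so small that $2C_3|v|$ is less than every non-zero difference of values of $\omega$ on $S$. Then for $A,B\in S$,
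\[
\omega_v(A)=\omega_v(B)\quad\Longleftrightarrow\quad\omega(A)=\omega(B)\ \text{ and }\ \beta_v(A)=\beta_v(B).
\]
This says that $q^A$ and $q^B$ have the same image under $\ev_{v,W}$ if and only if they have the same image under $\ev_{0,W'}$. Distinct monomials are linearly independent over $\K$. Hence the same groups of terms of $f$ cancel under the two evaluations. The exponents of a surviving group differ by $|\beta_v(A)|\leq C_3|v|$. Therefore
\[
\big|\nu_R(\ev_{v,W}f)-\nu_R(\ev_{0,W'}f)\big|\leq C_3|v|\qquad\text{for all }f\in\mathcal F.
\]
Since also $\cA_v(x)-\cA(x)=O(|v|)$, the numbers $\Delta_j,\Delta_*$ of the two complexes differ by $O(|v|)$. This proves \eqref{e:goal}.

If $H$ is only continuous, choose a non-degenerate $K$ with $\|H-K\|_{C^0}<\eta$. By (P2), the left-hand sides of \eqref{e:main} for $H$ and $K$ differ by at most $4\eta$, for all $\omega'$ and $W$. As $\eta$ is arbitrary, the last claim of the theorem follows. \hfill\qed

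\subsection{Non-resonant forms: proof of Corollary \ref{c:main}}
Part (1) is the case $W=0$ of Theorem \ref{t:main}, and part (2) is the case $W=H^2(M;\R)$.

For (3) we may assume by (P2) that $H$ is non-degenerate. The coefficient $n_{yx}(A)$ vanishes unless $|y|-2c_1(A)=|x|-1$, and $n_y(A)$ vanishes unless $|y|-2c_1(A)=\deg a$. So all classes that occur in a given minor $f\in\mathcal F$ have the same Chern number. If $\omega$ is non-resonant, they have pairwise different areas. Thus nothing cancels in $\ev_{0,W}f$, and its valuation does not depend on $W$. By Lemma \ref{l:minors} neither does $I(H;\omega)_W$. Continuity follows from (1). \hfill\qed

\section{The product of two spheres}\label{s:example}

\subsection{Basic notation and tools}
In this section $M=S^2\times S^2\subset\R^3\times\R^3$, $\K=\Z/2$ and $W=0$. With a suitable sign convention, the diagonal action of $SO(3)$ on $(M,\omega_\alpha)$ has moment map
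\[
\mu_\alpha(p,q)=(1+\alpha)p+(1-\alpha)q.
\]
Its norm $\rho_\alpha=|\mu_\alpha|$ has range $[2\alpha,2]$ and Poisson commutes with the components $\mu_\alpha^1,\mu_\alpha^2,\mu_\alpha^3$. Where $\rho_\alpha\neq0$, its flow is rotation about the axis $\mu_\alpha$ at unit angular speed. We have $L=\{\rho_0=0\}$, and we put $U_\varepsilon=\{\rho_0<\varepsilon\}$.

We recall five facts about autonomous Hamiltonians $G,H$.
\begin{enumerate}[(T1)]
\item If $\{G,H\}=0$, then $c(a,G+H)\leq c(a,G)+c([M],H)$ \cite{Schwarz,Oh}.
\item If $H\geq0$ and its support is displaced by a Hamiltonian isotopy of Hofer length $e$, then $c([M],H)\leq e$ \cite{Usher-sharp}.
\item If $a,a'$ have complementary degrees and non-zero intersection number, then $c(a,H)+c(a',-H)\geq0$ \cite{EP-Calabi}.
\item Let $L'$ be a closed monotone Lagrangian with minimal Maslov number $N_{L'}\geq2$. If $a\neq0$ is the image of a class in $H_k(L';\Z/2)$ with $k>\dim L'+1-N_{L'}$, then $c(a,H)\leq\max_{L'}H$. This is due to Albers \cite{Albers}, see also \cite{EP-Rigid}.
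\item $b_1(H)\leq c([M],H)+c([M],-H)$.
\end{enumerate}
The last inequality is due to Kislev--Shelukhin \cite{KS}. We need it for a non-monotone form, so we recall the argument, suppressing small non-degenerate perturbations. Write $HF^\lambda$ for the homology of the subcomplex of level less than $\lambda$. For $\lambda>c([M],H)$ and $\lambda'>c([M],-H)$, choose $\xi\in HF^\lambda(H)$ and $\xi'\in HF^{\lambda'}(-H)$ that map to the unit. The maps $HF^\kappa(0)\to HF(0)$ are injective, so the pair-of-pants product $\xi*\xi'$ is the unit in $HF^{\lambda+\lambda'}(0)$. If $y\in HF^\kappa(H)$ vanishes in $HF(H)$, the same injectivity gives $\xi'*y=0$ in $HF^{\kappa+\lambda'}(0)$. So the image $\xi*\xi'*y$ of $y$ in $HF^{\kappa+\lambda+\lambda'}(H)$ is zero, which gives (T5).

\subsection{Upper bounds for the deformed forms}
\begin{proposition}\label{p:upper}
Let $0<2\alpha\leq\varepsilon\leq\frac14$. Every smooth $H:M\to[0,\infty)$ supported in $U_\varepsilon$ satisfies $c([M],H;\omega_\alpha)\leq17\pi\varepsilon$.
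\end{proposition}
\begin{proof}
We drop the index $\alpha$ from $\mu$ and $\rho$. As $\alpha>0$, the function $\rho$ is smooth. Since $|\mu-\mu_0|\leq2\alpha$, the support of $H$ lies in the interior of $K=\{\rho\leq2\varepsilon\}$. We cover $K$ by three sets which can be displaced cheaply.

Let $g$ be a cut-off function with values in $[0,1]$, equal to $1$ near $[0,2\varepsilon]$ and supported in $[0,3\varepsilon]$. The Hamiltonian $\pi g(\rho)\mu^1$ has oscillation at most $6\pi\varepsilon$. On $K$ its time-one map is the half turn about the first axis, which reverses the sign of $\mu^3$. So it displaces each of the sets $K_\pm=K\cap\{\pm\mu^3\geq\tau\}$, for any $\tau>0$.

The circle action generated by $\mu^3$ is free away from four fixed points, where $\mu^3=\pm2$ or $\pm2\alpha$. Hence $B=\{\mu^3=0\}/S^1$ is a closed symplectic surface, and $\rho$ descends to $B$. The level $\{\rho=s\}\subset B$ is identified with the set of pairs $(p,q)$ with $\mu(p,q)=(s,0,0)$. For $s=2\alpha$ and $s=2$ this is a point. Otherwise it is a circle, which the flow of $\rho$ traverses in time $2\pi$. Thus $B$ is a sphere, and $\{\rho\leq s\}$ has area $2\pi(s-2\alpha)$.

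In particular, the image of $K\cap\{\mu^3=0\}$ is a disc of area less than $4\pi\varepsilon$, and less than half the area of $B$. It can be displaced in $B$ by a Hamiltonian of Hofer length less than $5\pi\varepsilon$, which we normalise to vanish somewhere at each time. Pull this Hamiltonian back to $\{\mu^3=0\}$ and extend it to an $S^1$-invariant Hamiltonian on $M$ by a cut-off, without changing its Hofer length. The resulting flow preserves $\{\mu^3=0\}$ and covers the flow on $B$. So it displaces $K\cap\{\mu^3=0\}$, and hence $K_0=K\cap\{|\mu^3|\leq2\tau\}$ for small $\tau>0$.

Choose a function $G\geq H$ of $\rho$ alone which is supported in $K$. A partition of unity in the variable $\mu^3$ writes $G=G_++G_0+G_-$. The summands are non-negative, they Poisson commute, and they are supported in $K_+,K_0,K_-$ respectively. By (P2), (T1) and (T2),
\[
c([M],H;\omega_\alpha)\leq6\pi\varepsilon+5\pi\varepsilon+6\pi\varepsilon.\qedhere
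\]
\end{proof}

\subsection{The monotone form: proof of Theorem \ref{t:jump}}
Fix a smooth non-increasing function $\phi:[0,\infty)\to[0,1]$ with $\phi(s)=1-s^2$ near $0$ and $\phi(s)=0$ for $s\geq\frac12$. We require that $\phi''<0$ on $[0,s_*)$ and $\phi''>0$ on $(s_*,\frac12)$, for some $s_*$. Put
\[
H=f(\rho_0),\qquad f(\rho)=m\,\phi(\rho/\varepsilon),
\]
where $\varepsilon$ is small and $17\pi\varepsilon\leq\eta$. Then $H$ is smooth and supported in $U_\varepsilon$, and it attains its maximum $m$ along $L$.

For $0<2\alpha\leq\varepsilon$, Proposition \ref{p:upper} gives $c([M],H;\omega_\alpha)\leq\eta$. By (T1),
\[
0=c([L],0;\omega_\alpha)\leq c([L],-H;\omega_\alpha)+\eta.
\]
As $c([M],-H;\omega_\alpha)\leq0$, (T5) gives $b_1(H;\omega_\alpha)\leq\eta$. This proves all the claims about $\omega_\alpha$, and from now on we use $\omega_0$.

The sphere $L$ is a monotone Lagrangian with minimal Maslov number $4$. By (T4), the spectral invariants of $-H$ for the classes $[L]$ and $[\mathrm{pt}]$ are at most $-m$. The class $F=[S^2\times\mathrm{pt}]$ has non-zero intersection number with $[L]$. So (T3) and (P2) give
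\begin{equation}\label{e:heavy}
c([L],-H)=-m,\qquad c(F,H)=c([M],H)=m.
\end{equation}
This proves parts (1) and (2). It remains to bound the boundary depth from below.

\smallskip
\textit{The orbits of $H$.} For small $\varepsilon$, the equivariant Weinstein neighbourhood theorem identifies $U_\varepsilon$ with a disc bundle in $T^*S^2$. The identification matches the moment maps, so $\rho_0$ becomes the norm for the round metric. Choose $\varepsilon$ such that the maximum of $|f'|$ is not in $2\pi\Z$. The orbits of $H$ are then the following:
\begin{itemize}
\item the points of $L$, and the points of $\{\rho_0\geq\varepsilon/2\}$;
\item for each $k\geq1$ with $2\pi k<\max|f'|$, two Morse--Bott manifolds $P_k,Q_k\cong\R P^3$ of $k$-fold great circles. They lie on the two levels where $f'=-2\pi k$, with $f''<0$ on $P_k$ and $f''>0$ on $Q_k$.
\end{itemize}
Cap the constant orbits trivially and the others inside $U_\varepsilon$. The action of an orbit on the level $\rho$ is $f(\rho)-\rho f'(\rho)$. It lies in $[0,C_\phi m]$, for a constant $C_\phi\geq2$ that depends only on $\phi$. Let $m_0=4\pi/C_\phi$ and assume $m<m_0$. Any other capping changes the action by a multiple of $4\pi$. So if it changes the action at all, the new action lies outside of $[0,2m]$.

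For fixed $k$ and $\varepsilon\to0$, the action of $P_k$ tends to $m$ from above and that of $Q_k$ tends to $0$. Take $\varepsilon$ so small that $P_1$ has action in $(m,\frac32m)$, and $Q_1,Q_2$ have action less than $m/4$.

Now perturb $H$ slightly to a non-degenerate $H'$. This can be done so that the orbits near each of $L,P_k,Q_k$ correspond to the critical points of a $\Z/2$-perfect Morse function on it, and the local Floer differential among them vanishes \cite{CFHW,Pozniak}. Where $f$ is concave, the degree is the Morse index of the corresponding geodesic shifted by $2$, as for the constant orbits in $L$ \cite{Weber}. Where $f$ is convex it is lower by one. The $k$-fold great circles have Morse--Bott index $2k-1$. So the degrees are
\[
L:\ 2,4,\qquad P_k:\ 2k+1,\dots,2k+4,\qquad Q_k:\ 2k,\dots,2k+3.
\]

\smallskip
\textit{A long bar.} As $\omega_0$ is monotone, we may work in the $\Z$-graded complex over $\Z/2$ generated by the capped orbits of $H'$. It is a direct summand of $CF(H';\omega_0)$, and the projection onto it commutes with $\partial$ and does not raise levels. Its homology vanishes in odd degrees. Let $C$ be the subquotient generated by the capped orbits with action in $(m/2,2m]$. By the above, its generators in degrees $2,3,4$ are:
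\[
\text{degree }2:\ x,\qquad\text{degree }3:\ y,\qquad\text{degree }4:\ x',\,y'.
\]
Here $x,x'$ come from $L$, and $y,y'$ come from $P_1$.

The generator $y$ does not occur in $\partial x'$, because it has larger action. It does not occur in $\partial y'$, because the local differential of $P_1$ vanishes. Hence $y$ is not a boundary in $C$.

Next, $x$ does not occur in $\partial y$. Otherwise $H_2(C)=0$, and any cycle of degree $2$ and level at most $2m$ would be homologous to one of level at most $m/2$. This is impossible, since $c(F,H')$ is close to $m$ by \eqref{e:heavy}. Hence $\partial y$ has level at most $m/2$.

Suppose that $b_1(H')<m/4$. Then $\partial y=\partial w$ for a chain $w$ of degree $3$ and level less than $\frac34m$. This chain does not involve $y$, so it vanishes in $C$. The cycle $y+w$ has odd degree, so it is a boundary. Its level is less than $\frac32m$, so it has a primitive of level less than $2m$. This makes $y$ a boundary in $C$, a contradiction. Therefore $b_1(H')\geq m/4$. Letting $H'\to H$ proves part (3). \hfill\qed

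\begin{thebibliography}{99}
\bibitem{Albers} P.~Albers, \textit{On the extrinsic topology of Lagrangian submanifolds}, Int. Math. Res. Not. (2005), no.~38; erratum, ibid. (2010), no.~7.
\bibitem{BR} G.~Benedetti and A.~F.~Ritter, \textit{Invariance of symplectic cohomology and twisted cotangent bundles over surfaces}, arXiv:1807.02086.
\bibitem{CFHW} K.~Cieliebak, A.~Floer, H.~Hofer and K.~Wysocki, \textit{Applications of symplectic homology II: Stability of the action spectrum}, Math. Z. 223 (1996).
\bibitem{Eliashberg-Polterovich} Y.~Eliashberg and L.~Polterovich, \textit{Symplectic quasi-states on the quadric surface and Lagrangian submanifolds}, arXiv:1006.2501.
\bibitem{EP-Calabi} M.~Entov and L.~Polterovich, \textit{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), no.~30.
\bibitem{EP-Rigid} M.~Entov and L.~Polterovich, \textit{Rigid subsets of symplectic manifolds}, Compos. Math. 145 (2009).
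\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \textit{Toric degeneration and nondisplaceable Lagrangian tori in $S^2\times S^2$}, Int. Math. Res. Not. (2012), no.~13.
\bibitem{Hofer-Salamon} H.~Hofer and D.~Salamon, \textit{Floer homology and Novikov rings}, The Floer memorial volume, Birkh\"auser, 1995.
\bibitem{KS} A.~Kislev and E.~Shelukhin, \textit{Bounds on spectral norms and barcodes}, Geom. Topol. 25 (2021).
\bibitem{Le-Ono} H.~V.~L\^e and K.~Ono, \textit{Symplectic fixed points, the Calabi invariant and Novikov homology}, Topology 34 (1995).
\bibitem{McDuff} D.~McDuff, \textit{Displacing Lagrangian toric fibers via probes}, Low-dimensional and symplectic topology, Proc. Sympos. Pure Math. 82, AMS, 2011.
\bibitem{McDuff-Salamon} D.~McDuff and D.~Salamon, \textit{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.
\bibitem{Oh} Y.-G.~Oh, \textit{Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, The breadth of symplectic and Poisson geometry, Birkh\"auser, 2005.
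\bibitem{Ono} K.~Ono, \textit{Floer--Novikov cohomology and symplectic fixed points}, J. Symplectic Geom. 3 (2005).
\bibitem{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \textit{Symplectic Floer--Donaldson theory and quantum cohomology}, Contact and symplectic geometry, Cambridge Univ. Press, 1996.
\bibitem{Pozniak} M.~Po\'zniak, \textit{Floer homology, Novikov rings and clean intersections}, Northern California Symplectic Geometry Seminar, AMS, 1999.
\bibitem{Ritter} A.~F.~Ritter, \textit{Novikov-symplectic cohomology and exact Lagrangian embeddings}, Geom. Topol. 13 (2009).
\bibitem{Schwarz} M.~Schwarz, \textit{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000).
\bibitem{Seidel} P.~Seidel, \textit{Lectures on four-dimensional Dehn twists}, Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008.
\bibitem{Usher-sharp} M.~Usher, \textit{The sharp energy-capacity inequality}, Commun. Contemp. Math. 12 (2010).
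\bibitem{Usher-depth} M.~Usher, \textit{Hofer's metrics and boundary depth}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{Usher-Zhang} M.~Usher and J.~Zhang, \textit{Persistent homology and Floer--Novikov theory}, Geom. Topol. 20 (2016).
\bibitem{Viterbo} C.~Viterbo, \textit{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992).
\bibitem{Weber} J.~Weber, \textit{Perturbed closed geodesics are periodic orbits: index and transversality}, Math. Z. 241 (2002).
\bibitem{Zhang} J.~Zhang, \textit{Symplectic structure perturbations and continuity of symplectic invariants}, Algebr. Geom. Topol. 19 (2019); arXiv:1610.00516.
\end{thebibliography}

\end{document}
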